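\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\title{Clique minors in graphs without large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duchet and Meyniel proved in 1982 that every $n$-vertex graph $G$ has a clique minor of order at least $n/(2\alpha(G))$. Hadwiger's conjecture predicted that the factor $2$ can be removed, but the recent counterexamples show that it cannot be lowered below $3/2$. The best published upper bound on this factor is about $1.948$. The counterexamples have only small cliques, and we show that for graphs with small cliques $3/2$ is the truth: if $\omega(G)=o(n/\alpha(G))$, then $G$ has a clique minor of order $(2/3-o(1))n/\alpha(G)$. We also prove the corresponding colouring result for dense graphs. If $\omega(G)=o(n)$, then $\chi(G)\le \frac32h(G)+o(n)$, where $h(G)$ is the order of a largest clique minor. For graphs of linear chromatic number and sublinear clique number, this asymptotically confirms a conjecture of Steiner, which is the natural replacement for Hadwiger's. Both constants are best possible.
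\end{abstract}

\section{Introduction}

A graph $G$ has a \emph{clique minor} of order $t$ if it contains $t$ disjoint connected sets of vertices with an edge between every two of them. We write $h(G)$ for the largest such $t$. In 1943 Hadwiger conjectured that $\chi(G)\le h(G)$ for every graph $G$. For decades the best bound was $\chi=O(h\sqrt{\log h})$, due to Kostochka \cite{kost} and Thomason \cite{thom}. Following work of Norin, Postle and Song \cite{NPS}, Delcourt and Postle \cite{DP} and others, Norin and Steiner \cite{NS} recently proved that $\chi=O(h)$. For explicit constants see Postle and Wood \cite{PW}.

The conjecture itself is false. OpenAI \cite{OAI} found counterexamples of independence number two, and Ryan (see \cite[Section 1.1]{PW}) adjusted the construction to obtain such graphs with $\chi\ge(3/2-o(1))h$. For independence number two the constant $3/2$ is optimal \cite{BKT}. Steiner \cite{steiner} had earlier conjectured that $\chi(G)\le\lceil\frac32h(G)\rceil$ for every graph, and this is now the natural candidate for the correct form of Hadwiger's conjecture.

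Since $\chi(G)\ge n/\alpha(G)$ for an $n$-vertex graph, Steiner's conjecture predicts a clique minor of order about $\frac23n/\alpha(G)$. The problem of finding clique minors in graphs of given independence number has a long history of its own. Duchet and Meyniel \cite{DM} proved that $h(G)\ge n/(2\alpha(G)-1)$. After several improvements of lower order, such as \cite{KPT,KS}, Fox \cite{fox} was the first to improve the constant $1/2$, and Balogh and Kostochka \cite{BK} raised it to $0.513$.

Much more is true if a clique of fixed size is forbidden. Extending a result of Dvo\v{r}\'ak and Yepremyan \cite{DY}, Buci\'c, Fox and Sudakov \cite{BFS} showed that for fixed $s$, every $K_s$-free graph has a clique minor of order polynomially larger than $n/\alpha(G)$. In this paper we let $s$ grow. A clique is itself a clique minor, so the question makes sense for $s$ up to the order of $n/\alpha(G)$. We determine the optimal constant in the Duchet--Meyniel theorem under the sole assumption that $s$ is of smaller order than this.

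\begin{theorem}\label{thm:ind}
For every $\eps>0$ there is $\delta>0$ such that every $n$-vertex graph $G$ with $\omega(G)\le\delta n/\alpha(G)$ has a clique minor of order at least $(2/3-\eps)n/\alpha(G)$.
\end{theorem}

Note that $\delta$ does not depend on $\alpha(G)$, which may be arbitrarily large compared to $n/\alpha(G)$. Our second result gives the same constant for the chromatic number itself, at the cost of an error term which is small compared to $n$.

\begin{theorem}\label{thm:col}
For every $\eps>0$ there is $\delta>0$ such that every $n$-vertex graph $G$ with $\omega(G)\le\delta n$ satisfies $\chi(G)\le\frac32h(G)+\eps n$.
\end{theorem}

Thus Steiner's conjecture holds asymptotically for graphs with $\chi=\Omega(n)$ and $\omega=o(n)$. This includes all graphs with bounded independence number and no clique of linear size. The dense case was the starting point of the proof of Norin and Steiner \cite{NS}, who obtained the constant $4$ there. For the fractional chromatic number, Reed and Seymour \cite{RS} obtained the constant $2$. Neither of these two results restricts the clique number.

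The constants in both theorems are best possible. Indeed, take an $n$-vertex graph with $\alpha=2$ and $\chi\ge(3/2-\xi)h$, where $\xi>0$ is arbitrarily small. Graphs with $\alpha=2$ satisfy $3h\ge4\chi-n$ by \cite{BKT} and $3h\ge n+\omega$ by \cite{KPT}. The first inequality gives $n\ge(3-4\xi)h$, and then the second gives $\omega\le4\xi h$. So this graph has small cliques, $h$ is close to $n/3$, and $\chi\ge n/\alpha=n/2$.

We prove both theorems in a more general form, in which $3/2$ becomes $1+1/r$ if every large set of vertices contains an independent set of size $r$. In a $K_s$-free graph every set of $s^{r-1}$ vertices does so, by Ramsey's theorem. Taking $r\ge2/\eps$ and $c=1/r$, we see that Hadwiger's original predictions are nearly correct when the clique number is a small power.

\begin{corollary}\label{cor}
For every $\eps>0$ there is $c>0$ such that the following holds for every $K_s$-free $n$-vertex graph $G$ with $n/\alpha(G)$ large enough. If $s\le(n/\alpha(G))^c$, then $h(G)\ge(1-\eps)n/\alpha(G)$. If $s\le n^c$, then $\chi(G)\le h(G)+\eps n$.
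\end{corollary}

\subsection*{Method}

Duchet and Meyniel grow a connected dominating set, paying two vertices for each new vertex of an independent set inside it. A neighbour of the set which sees two non-adjacent undominated vertices lets us pay three vertices for two. This use of claws goes back to \cite{KPT,KS,fox}, and the difficulty is that such a neighbour need not exist. We give up on domination. When our set cannot grow, the edge cut around its neighbourhood is sparse, because cliques are small. If the undominated part is large, we use such cuts to pass to a subgraph with almost the same ratio $n/\alpha$. If it is small, we keep the set, and the fact that it cannot grow forces all later sets to be adjacent to it.

For Theorem \ref{thm:col} we build the colour classes directly, following the outline of Reed and Seymour \cite{RS} and using their parity lemma. They colour only one side of each connected piece, which is why their colouring is fractional. We colour both sides, and record for each class many possible choices of vertices which would make it connected. In the end a random two thirds of the classes become branch sets, and the vertices of the remaining third are used to connect them.

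\medskip
\noindent\textbf{Notation:} We identify a set of vertices with the subgraph it induces. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. Two sets are \emph{adjacent} if some edge joins them. A vertex does not count as its own non-neighbour. Throughout, $r\ge2$ is an integer and $\theta=1+1/r$. A graph is \emph{$(m,r)$-thin} if every set of at least $m$ vertices contains an independent set of size $r$. In particular, $(m,2)$-thin means that $\omega<m$. We omit floors and ceilings when they do not matter.

\section{The framework and a special case}

We start with two well-known tools.

\begin{thm}[Duchet--Meyniel \cite{DM}]\label{thm:DM}
Every set $X$ of vertices of a graph $G$ satisfies $|X|\le2\alpha(X)h(G)$.
\end{thm}

\begin{lem}\label{lem:near}
Let $0<\beta<1$. Every set $X$ with $\alpha(X)\le a$ has a subset $K$ with $|K|\ge\beta^a|X|$ in which every vertex has at most $\beta|K|$ non-neighbours.
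\end{lem}
\begin{proof}
Start with $K=X$. While some vertex of $K$ has more than $\beta|K|$ non-neighbours in $K$, replace $K$ by the set of these non-neighbours. Each replacement decreases $\alpha(K)$.
\end{proof}

A non-empty connected set $D$ is \emph{efficient} if $|D|\le\theta\alpha(D)$. Single vertices and induced stars $K_{1,r}$ are efficient. A set $D\subseteq V$ is \emph{closed in $V$} if no vertex of $V\cap N(D)$ has $r$ independent neighbours in $V\setminus N[D]$. If an efficient set is not closed, then adding such a vertex and its $r$ neighbours gives an efficient set with larger independence number. So every efficient subset of $V$ extends to one which is closed in $V$.

We say that a pair of sets $(X,R)$ \emph{guards} a set $V$ disjoint from $X$ if every vertex of $V\setminus R$ has a neighbour in $X$ and does not have $r$ independent neighbours in $V\cap R$. The pair then guards every subset of $V$ as well. If $D$ is closed in $V$, then $(D,V\setminus N[D])$ guards $V\setminus D$.

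\subsection{Bounded independence number}

The following lemma already gives Theorem \ref{thm:ind} for graphs of bounded independence number. Its last sentence will be needed for the general case.

\begin{lem}\label{lem:bounded}
Let $A\ge1$, $\rho>0$, $0<\eta<1$, $\gamma=\eta(2r)^{-A}/3$ and $\delta\le\eta\gamma/(2A)$. Let $W$ be a non-empty set of vertices in a $(\delta\rho,r)$-thin graph, with $\alpha(W)\le A$ and $|W|\le2A\rho$. Then $W$ contains $t$ disjoint, pairwise adjacent connected sets, where
\[
\theta t\ge |W|/\alpha(W)-2\eta\rho .
\]
Moreover, if $(X,R)$ guards $W$ and $|R\cap W|\le\gamma\rho$, then each of these sets is adjacent to $X$.
\end{lem}
\begin{proof}
We maintain a set $V$, initially $W$. At the start of each round we replace $V$ by a non-empty subset maximising $\lambda=|V|/\alpha(V)$, and we put $\lambda=0$ if $V$ is empty. We stop when $\lambda<\eta\rho$. For an independent set $I\subseteq V$ we have $\alpha(V\setminus N[I])\le\alpha(V)-|I|$, so maximality gives
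\begin{equation}\label{eq:exp}
|V\cap N[I]|\ge\lambda|I|.
\end{equation}

Lemma \ref{lem:near} with $\beta=1/(2r)$ gives a set $K\subseteq V$ of size at least $3\gamma\rho$. By thinness $K$ contains an independent $r$-set $Y$, and $Y$ has at least $|K|/2>\gamma\rho$ common neighbours in $K$. Together with one of them, $Y$ forms an efficient set. Extend it to an efficient set $D$ which is closed in $V$, and let $R'=V\setminus N[D]$.

If $|R'|\le\gamma\rho$, we output $D$ and delete it from $V$. Since $|D|\le\theta\alpha(V)$, this decreases $\lambda$ by at most $\theta$.

Otherwise we output nothing and delete $R'$ from $V$. As $D$ is closed and the graph is thin, each vertex of $V\setminus R'$ has fewer than $\delta\rho$ neighbours in $R'$. Applying \eqref{eq:exp} to a maximum independent set of $V\setminus R'$, we get $|V\setminus R'|\ge(\lambda-\delta\rho)\alpha(V\setminus R')$. There are at most $2A/\gamma$ rounds of this kind, so together they decrease $\lambda$ by at most $\eta\rho$. This proves the bound on $t$.

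Finally, suppose that $(X,R)$ guards the current set $V$ and $|R\cap V|\le\gamma\rho$. Then $Y$ has a common neighbour in $V\setminus R$, so $Y\not\subseteq R$. Hence $Y$, and with it $D$, is adjacent to $X$. This applies to the pairs in the statement, and also to the pairs $(D,R')$ output in earlier rounds.
\end{proof}

\section{Arbitrary independence number}

In this section we prove the following statement, whose case $r=2$ gives Theorem \ref{thm:ind}.

\begin{thm}\label{thm:ind-r}
Let $r\ge2$, let $0<\eps<1/2$ and let $\delta>0$ be small enough in terms of $r$ and $\eps$. Let $G$ be an $n$-vertex graph and $\rho=n/\alpha(G)$. If $G$ is $(\delta\rho,r)$-thin, then $h(G)\ge\left(\frac r{r+1}-\eps\right)\rho$.
\end{thm}

When the independence number is large, we cannot afford to cut as often as in Lemma \ref{lem:bounded}. Instead, we join many large efficient sets by a sparse skeleton, and we cut only once, to pass to a subgraph of bounded independence number. The skeleton comes from a weak expansion property. We obtain it by maximising a perturbed density, in the spirit of Koml\'os and Szemer\'edi \cite{KSz}.

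\begin{proof}[Proof of Theorem \ref{thm:ind-r}]
We may assume that $h(G)\le\rho$. By Theorem \ref{thm:DM},
\begin{equation}\label{eq:size}
|X|\le2\alpha(X)\rho\quad\text{for every }X\subseteq V(G).
\end{equation}
Let $\eta=\eps/11$ and let $L\ge500/\eta^3$ be an even integer. Put
\[
A=(r+1)L^2,\qquad \gamma=\frac{\eta}{3(2r)^A},\qquad \sigma=\frac{\eta\gamma}{2A},\qquad \theta'=\frac{\theta+3\eta}{1-\eta},
\]
and suppose that $\delta\le\eta^3\sigma/(4A)$. Call an efficient set \emph{big} if its independence number is at least $L^2$. Let $F(x)=x-\eta\sqrt x$, which is increasing on the non-negative integers.

We proceed in rounds. After $t$ rounds we have disjoint, pairwise adjacent connected sets $X_1,\dots,X_t$, sets $R_1,\dots,R_t$ and a set $V$. Each pair $(X_i,R_i)$ guards $V$, and no $R_i$ contains a big efficient set. Initially $t=0$ and $V=V(G)$. Give each $v\in V$ the weight
\[
w(v)=1-\frac{|\{i: v\in R_i\}|}{\sigma\rho}.
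\]
Let $\lambda$ be the maximum of $w(U)/F(\alpha(U))$ over non-empty $U\subseteq V$, or $0$ if no such set has positive weight. We will also maintain
\begin{equation}\label{eq:pot}
\lambda\ge\rho-\theta't,
\end{equation}
which holds initially. If $\lambda<\eta\rho$, then $h(G)\ge t\ge(1-\eta)\rho/\theta'$ and we are done.

So assume that $\lambda\ge\eta\rho$, fix a set $U$ attaining the maximum, and write $\alpha=\alpha(U)$. All weights in $U$ lie in $[0,1]$, since deleting a vertex of negative weight would increase the ratio. For the rest of the round, neighbourhoods and distances are taken in $U$.

\begin{claim}\label{cl:exp}
Every independent set $I\subseteq U$ satisfies $|N[I]|\ge(1-\eta)\lambda|I|$. Every $X\subseteq U$ with $\alpha(X)\le\alpha/2$ satisfies $\alpha(N(X))\ge\frac\eta2\sqrt{\alpha(X)}$.
\end{claim}
\begin{proof}
Every $Z\subseteq U$ has $w(Z)\le\lambda F(\alpha(Z))$, and $\alpha(U\setminus N[X])\le\alpha-\alpha(X)$ for every $X\subseteq U$. Hence
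\[
|N[I]|\ge w(N[I])\ge\lambda\big(F(\alpha)-F(\alpha-|I|)\big)\ge(1-\eta)\lambda|I|.
\]
Similarly, writing $x=\alpha(X)\le\alpha/2$, we get
\[
\lambda\alpha(N(X))\ge w(N(X))\ge\lambda\big(F(\alpha)-F(x)-F(\alpha-x)\big)=\lambda\eta\big(\sqrt x+\sqrt{\alpha-x}-\sqrt\alpha\big)\ge\tfrac12\lambda\eta\sqrt x.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:skeleton}
If $\alpha\ge L^2$, then there is a connected set $S\subseteq U$ with $|S|\le\eta\alpha$ such that every vertex of $U$ is within distance $2L+1$ of $S$.
\end{claim}
\begin{proof}
The second part of Claim \ref{cl:exp} shows that $U$ is connected. Fix a vertex, let $B_j$ be the ball of radius $j$ around it and let $x_j=\alpha(B_j)$. The sets $B_j$ and $N(B_{j+1})$ are not adjacent. So if $x_{j+1}\le\alpha/2$, then $x_{j+2}\ge x_j+\frac\eta2\sqrt{x_j}$, which gives $\sqrt{x_{j+2}}\ge\sqrt{x_j}+\eta/5$. It follows that every ball of radius $L$ has independence number at least $\min\{\alpha/2,(\eta L/10)^2\}=(\eta L/10)^2$.

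Let $Q$ be a maximal set of vertices at pairwise distance at least $2L+2$. The balls of radius $L$ around them are disjoint and pairwise non-adjacent, so $|Q|\le100\alpha/(\eta L)^2$. Every vertex is within distance $2L+1$ of $Q$. Since $U$ is connected, we can therefore connect $Q$ by $|Q|-1$ paths of length at most $4L+3$. The resulting set has at most $5L|Q|\le\eta\alpha$ vertices.
\end{proof}

We now partition $U$ into \emph{cells}. Let $U_0=U$. While $U_{j-1}$ is non-empty, choose an efficient set $D_j\subseteq U_{j-1}$ with $\alpha(D_j)$ as large as possible. Define the cell $W_j=U_{j-1}\cap N[D_j]$ and put $U_j=U_{j-1}\setminus W_j$. The sets $D_j$ are pairwise non-adjacent, so $\sum_j\alpha(D_j)\le\alpha$.

The choice of $D_j$ has two consequences. First, $D_j$ is closed in $U_{j-1}$, so every vertex has fewer than $\delta\rho$ neighbours in later cells. Second, $\alpha(W_j)<(r+1)\alpha(D_j)$. Indeed, if $J\subseteq W_j$ were independent with $|J|\ge(r+1)\alpha(D_j)$, then $D_j\cup J$ would be a connected set of size at most $\theta|J|$, and so a better choice than $D_j$.

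The numbers $\alpha(D_j)$ are non-increasing. Let $D_1,\dots,D_m$ be the big sets among the $D_j$, where possibly $m=0$, and let $R=U_m$. Then $R$ contains no big efficient set, and it is a union of cells of independence number at most $A$.

\begin{claim}\label{cl:small}
If $|R|\le\eta\sigma\rho\alpha$, then we can complete another round.
\end{claim}
\begin{proof}
We have $|U|\ge w(U)\ge(1-\eta)\eta\rho\alpha>|R|$, so $m\ge1$ and $\alpha\ge L^2$. Let $X_{t+1}$ consist of the set $S$ from Claim \ref{cl:skeleton}, the sets $D_1,\dots,D_m$, and a shortest path from each of them to $S$. This set is connected, and since $m\le\alpha/L^2$,
\[
|X_{t+1}|\le\eta\alpha+\theta\alpha+2Lm\le(\theta+2\eta)\alpha.
\]
For $i\le t$ the big efficient set $D_1$ is not contained in $R_i$, so $X_{t+1}$ is adjacent to $X_i$.

Put $R_{t+1}=R$ and replace $V$ by $U\setminus X_{t+1}$. The new pair guards this set because each $D_j$ is closed in $U_{j-1}$. With the updated weights, the new $V$ has weight at least
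\[
w(U)-|X_{t+1}|-\frac{|R|}{\sigma\rho}\ge w(U)-(\theta+3\eta)\alpha.
\]
As $F(\alpha)\ge(1-\eta)\alpha$, the value of $\lambda$ drops by at most $\theta'$. So \eqref{eq:pot} is preserved.
\end{proof}

\begin{claim}\label{cl:large}
If $|R|>\eta\sigma\rho\alpha$, then some non-empty $W\subseteq U$ has $\alpha(W)\le A$ and $|W|/\alpha(W)\ge(1-\eta)\lambda-3\eta\rho$.
\end{claim}
\begin{proof}
Let $b(v)$ be the number of neighbours of $v$ in earlier cells. By \eqref{eq:size} we have $\sum_vb(v)\le\delta\rho|U|\le2\delta\rho^2\alpha$. So on some cell $W_j\subseteq R$ the average of $b$ is at most $2\delta\rho/(\eta\sigma)\le\eta^2\rho/(2A)$. Let $W=\{v\in W_j:b(v)\le\eta\rho\}$. This set is non-empty, and $|W_j\setminus W|\le\eta\rho$ because $|W_j|\le2A\rho$. For a maximum independent set $I$ of $W$, Claim \ref{cl:exp} gives
\[
(1-\eta)\lambda|I|\le|N[I]|\le|W|+\eta\rho+(\eta\rho+\delta\rho)|I|\le|W|+3\eta\rho|I|.\qedhere
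\]
\end{proof}

Each round makes $V$ smaller, so we may assume that we eventually obtain a set $W$ as in Claim \ref{cl:large}. Every vertex of $W$ lies in at most $\sigma\rho$ of the sets $R_i$, and $|W|\le2A\rho$. Hence at most $2A\sigma\rho/\gamma=\eta\rho$ indices $i$ have $|R_i\cap W|>\gamma\rho$. Discard the corresponding sets $X_i$. Lemma \ref{lem:bounded} gives $t'$ sets in $W$ which form a clique minor together with the remaining $X_i$. By \eqref{eq:pot},
\[
\theta't'\ge(1-\eta)\lambda-5\eta\rho\ge(1-6\eta)\rho-\theta't.
\]
Therefore $h(G)\ge t+t'-\eta\rho\ge(1-6\eta)\rho/\theta'-\eta\rho\ge(1/\theta-11\eta)\rho$, as required.
\end{proof}

\section{Colouring dense graphs}

We now prove the following statement. Its case $r=2$ gives Theorem \ref{thm:col}, and together with Theorem \ref{thm:ind-r} it gives Corollary \ref{cor}.

\begin{thm}\label{thm:col-r}
Let $r\ge2$, let $0<\eps<1/10$ and let $\delta>0$ be small enough in terms of $r$ and $\eps$. Every $(\delta n,r)$-thin graph $G$ on $n$ vertices satisfies $\chi(G)\le\left(1+\frac1r\right)h(G)+12\eps n$.
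\end{thm}

Thinness forces $\delta n>1$, so we may assume that $n$ is large.

\subsection{Tools}

The first tool is a form of the parity lemma of Reed and Seymour \cite{RS}. We include the short proof.

\begin{lem}\label{lem:parity}
Let $\Gamma$ be a connected graph and $\mathcal S$ a family of non-empty sets of its vertices. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is an induced path of odd length, with ends $x$ and $y$, which meets one member of $\mathcal S$ exactly in $\{x\}$ and another exactly in $\{y\}$.
\item There is a connected induced bipartite subgraph $B$, with sides $B_0\ne\emptyset$ and $B_1$, such that every member of $\mathcal S$ meets $B_0$. If $B_1\neq\emptyset$, then some member of $\mathcal S$ meets $B$ in exactly one vertex.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that (a) fails. Let $B$ be a minimal non-empty connected set meeting every member of $\mathcal S$. We may assume that $|B|>1$. If $v$ is not a cut vertex of $B$, then by minimality some member of $\mathcal S$ meets $B$ exactly in $\{v\}$. So every induced path in $B$ between two non-cut vertices has even length.

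Suppose that $B$ has an odd cycle $C$. For each $c\in C$ choose an induced path $P_c$ from $c$ to a non-cut vertex of $B$, as follows. If $c$ is not a cut vertex, take the trivial path. Otherwise take a path into a component of $B-c$ which avoids $C$. Since $C$ is odd, two consecutive vertices $c,c'$ of $C$ have paths whose lengths have the same parity. These paths are disjoint and the only edge between them is $cc'$. So they form an induced path of odd length between non-cut vertices, a contradiction.

Thus $B$ is bipartite. Let $B_0$ be the side containing some non-cut vertex $v$. As (a) fails, a shortest path in $B$ from $v$ to any member of $\mathcal S$ has even length, and so ends in $B_0$.
\end{proof}

Recall that a pair of disjoint sets $(X,Y)$ is \emph{$\zeta$-regular} if for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\zeta|X|$ and $|Y'|\ge\zeta|Y|$, the edge densities of $(X',Y')$ and $(X,Y)$ differ by at most $\zeta$. In such a pair of density $d$, for any such $Y'$, at most $\zeta|X|$ vertices of $X$ have fewer than $(d-\zeta)|Y'|$ neighbours in $Y'$, and at most $\zeta|X|$ have more than $(d+\zeta)|Y'|$. A pair of density at most $\zeta^3$ or at least $1-\zeta^3$ is always $\zeta$-regular. We need two standard facts.

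\begin{lem}\label{lem:reg}
For all $k$ and $c,\zeta>0$ there is $\kappa>0$ such that the following holds for large $n$. Let $V_1,\dots,V_k$ be sets of vertices in a graph with at most $2n$ vertices, and let $\mathcal F\subseteq V_1\times\dots\times V_k$ have size at least $cn^k$. Then there are disjoint, pairwise $\zeta$-regular sets $W_i\subseteq V_i$, of a common size at least $\kappa n$, such that $\mathcal F$ contains at least a $c/2^{k+1}$ proportion of $W_1\times\dots\times W_k$.
\end{lem}
\begin{proof}
Use Szemer\'edi's regularity lemma \cite{Sz} to obtain a partition into an exceptional set and many equal classes, each of which lies inside or outside each $V_i$. If the parameter of the lemma is small enough, at most $cn^k/2$ tuples meet the exceptional set, meet a class twice, or meet both classes of an irregular pair. Now average over the remaining products of classes.
\end{proof}

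\begin{lem}\label{lem:sample}
For all $\zeta,\lambda>0$ there is $\zeta'>0$ with the following property. Let $(W,W')$ be $\zeta'$-regular of density $d$, and let $K\subseteq W$ and $K'\subseteq W'$ contain at least a $\lambda$ proportion of these sets. Then independent random $N$-subsets of $K$ and $K'$ form a $\zeta$-regular pair of density within $\zeta$ of $d$, with probability tending to $1$ as $N\to\infty$.
\end{lem}

Indeed, regularity passes to large subsets. Up to a change of parameter, it is equivalent to the density of $4$-cycles being close to the fourth power of the edge density (see \cite{ADLRY}), and both densities are concentrated under sampling.

\subsection{The colouring procedure}

Write $h=h(G)$ and fix
\[
a=\lceil1/\eps\rceil,\qquad \gamma=\eps^2/2,\qquad \nu=\eps(\gamma/4)^a,\qquad L=\lceil5/\nu\rceil,\qquad \eta=\eps/(3L).
\]
Let $q$ be a multiple of $r$ which is large in terms of $r$ and $\eps$. To \emph{discard} a vertex means to give it a colour of its own.

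As in \cite{NS}, we first remove independent sets of size greater than $a$ for as long as possible, using at most $\eps n$ colours. What remains has independence number at most $a$. By repeatedly applying Lemma \ref{lem:near} and then discarding at most $\eps n$ vertices, we partition it into \emph{parts}. Each part $P$ has size at least $\nu n$, and each of its vertices has at most $\gamma|P|/4$ non-neighbours in $P$.

We will gradually place vertices in independent sets called \emph{units}. Let $U$ be the set of vertices in parts which have been neither placed nor discarded. A part is \emph{live} if it meets $U$. Join two live parts $P,P'$ if there are at least $\gamma|P||P'|$ edges between $P\cap U$ and $P'\cap U$. The components of the resulting graph on the live parts are called \emph{regions}. As $U$ shrinks, regions can split but never merge.

Each region has a \emph{list} of units, initially empty. After every move of the procedure we tidy up as follows.
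\begin{itemize}
\item If $|P\cap U|<\eps|P|$, we discard $P\cap U$. In total this discards at most $\eps n$ vertices.
\item If a region has split, each new region inherits a copy of its list.
\item We remove a unit from the list of a region if it has fewer than $\gamma|P|$ neighbours in $P\cap U$ for every part $P$ of that region.
\end{itemize}
We may also \emph{retire} a unit, which means removing it from all lists and giving it a colour of its own.

Each unit comes with some $q$-element sets of vertices, called its \emph{demands}. We maintain the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item The units are disjoint independent sets. Each has at most $a^2$ demands, and becomes connected whenever we add to it one vertex from each of its demands.
\item Every vertex lies in at most $q/r$ demands, counted with multiplicity. Vertices of $U$ lie in none.
\item Any two units on the same list are adjacent.
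\end{enumerate}

\begin{lem}\label{lem:list}
If (P1)--(P3) hold, then every list has at most $\theta h+5\eps n$ units.
\end{lem}
\begin{proof}
Consider a list of $m\le n$ units. Select each of them independently with probability $p=1/\theta-2\eps$, and let $D=q/(r+1)$. Call a vertex \emph{free} if it lies in no selected unit, and \emph{overloaded} if it lies in more than $D$ demands of selected units. Call a demand \emph{good} if it contains at least $D$ free vertices which are not overloaded.

The number of free vertices in a given demand has mean at least $(1-p)q=D+2\eps q$ and variance at most $aq$. The number of demands of selected units containing a given vertex has mean at most $pq/r=D-2\eps q/r$ and variance at most $a^2q$. By Chebyshev's inequality, a demand has fewer than $D+\eps q$ free vertices with probability $O_{r,\eps}(1/q)$, and a vertex is overloaded with probability $O_{r,\eps}(1/q)$. By Markov's inequality, a demand contains more than $\eps q$ overloaded vertices with probability $O_{r,\eps}(1/q)$. As $q$ is large, each demand is good with probability at least $1-\eps/a^2$.

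So in some outcome at least $(p-\eps)m$ selected units have only good demands. Hall's theorem gives distinct free representatives for all their demands, since each demand has at least $D$ options and each option lies in at most $D$ of the demands. Adding the representatives to these units gives a clique minor, by (P1) and (P3). Thus $h\ge(1/\theta-3\eps)m\ge m/\theta-3\eps n$.
\end{proof}

The main work is to show that the procedure never gets stuck.

\begin{lem}\label{lem:move}
In any region we can make the following move, for some $N>0$, while preserving (P1)--(P3). First we retire at most $\eps N/3$ units. Then, among the vertices of $U$ in the region, we discard at most $\eps N/3$ and place at least $N/3$. Each placed vertex goes to a unit on the list of the region, or to a new unit which is added to this list.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:col-r}, assuming Lemma \ref{lem:move}]
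Make moves until $U$ is empty. In total the moves discard at most $\eps n$ vertices and retire at most $\eps n$ units.

Now take a palette of $\theta h+6\eps n$ colours and go through the unretired units in order of creation. Give each a uniformly random colour among those not used by the units which were on its list when it was created. By Lemma \ref{lem:list} there are at least $\eps n$ choices. Two units which were ever on a common list get different colours. Any other two get the same colour with probability at most $1/(\eps n)$.

Call a pair $(X,v)$ \emph{risky} if $X$ is an unretired unit which, when $v$ was placed, already contained a neighbour $u$ of $v$ but was not on the list of the region of $v$. Every monochromatic edge comes from a risky pair in which $v$ has the colour of $X$. There are two kinds of risky pairs.

In the first kind, $u$ and $v$ were in different regions when $u$ was placed. Each pair of parts $P,P'$ contributes at most $\gamma|P||P'|$ such edges $uv$, so there are at most $\gamma n^2$ pairs of this kind. In the second kind, $X$ was removed from the list of the region of $v$ while tidying up, after $u$ was placed. The regions from whose lists a given unit is removed are disjoint, so each unit lies in at most $\gamma n$ pairs of this kind.

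Hence there are at most $2\gamma n^2$ risky pairs. In some outcome we can therefore destroy all monochromatic edges by discarding at most $2\gamma n/\eps=\eps n$ more vertices. Outside the palette we have used at most $\eps n$ colours for each of the following six things: the large independent sets, the vertices outside the parts, tidying up, vertices discarded in moves, retired units, and monochromatic edges. The total is at most $\theta h+12\eps n$.
\end{proof}

\subsection{Making a move}

Fix a region. From now on $U$ denotes only the available vertices of this region, and all units are on its list. We regard the units as extra vertices, each joined to its neighbours in $U$, so that we can speak of regular pairs between sets of units and sets of vertices.

For $d>0$, let $\zeta=\zeta(d)>0$ be sufficiently small in terms of $d,r,q,L$ and $\eta$. A \emph{$d$-frame} of size $N\ge\delta n/\zeta$ consists of a tree $B$ with at most $L$ nodes and with bipartition $(B_0,B_1)$, together with disjoint $N$-sets $F_x\subseteq U$ for $x\in B$. We require all pairs $(F_x,F_y)$ to be $\zeta$-regular, with density at least $d$ if $xy$ is an edge of $B$, and at most $1/(4r)$ if $x$ and $y$ are on the same side.

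A \emph{supply} for a side $B_i$ is a set $\mathcal I$ of $N$ units together with a \emph{root} $z\in B_{1-i}$. We require that $(\mathcal I,F_z)$ is $\zeta$-regular of density at least $d$, and that $(\mathcal I,F_x)$ is $\zeta$-regular of density at most $1-d$ for every $x\in B_i$. A unit $X$ \emph{covers} $F_x$ if $|F_x\setminus N[X]|\le\zeta N$. We use two kinds of frames.
\begin{itemize}
\item In an \emph{exchange frame}, the two sides have disjoint supplies.
\item In a \emph{creation frame}, $B_0$ is non-empty, and $B_1$ is empty or has a supply. For $x\in B_0$, every vertex of $F_x$ has at most $\zeta N$ non-neighbours in $F_x$. Finally, every unit on the list covers $F_x$ for some $x\in B_0$.
\end{itemize}

\begin{lem}\label{lem:frame}
Given a frame of either kind, of size $N$, we can place at least $N/3$ vertices and discard at most $\eps N/3$, as required in Lemma \ref{lem:move}.
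\end{lem}
\begin{proof}
Discard $\eta N$ vertices of each $F_x$, which is at most $\eps N/3$ in total. Then make $\lfloor N/(2r)\rfloor$ steps, each of which places at least $r$ vertices. Whenever a step uses a set $F_x$, it places exactly $r$ of its vertices and creates exactly one demand inside it.

The demands are taken from the \emph{pool} $Z_x$, which consists of the placed or discarded vertices of $F_x$ lying in fewer than $q/r$ demands. This preserves (P2). After $j$ uses of $F_x$ there are $\eta N+rj$ placed or discarded vertices in it, and at most $rj$ of them lie in $q/r$ demands. So at all times $|Z_x|\ge\eta N$. Also $|F_x\cap U|\ge N/3$, and at least $N/2$ units of each supply are still unchanged.

\medskip\noindent\emph{Tree steps.} Suppose that $|B|\ge2$. For each side $B_i$ with a supply, regularity lets us choose an unchanged unit $X_i$ in the supply with two properties. It has at least $d\eta N/2$ neighbours in the pool of the root, and at least $dN/6$ non-neighbours in $F_x\cap U$ for each $x\in B_i$. For the side $B_0$ of a creation frame, let $X_0$ be a new empty unit. For $x\in B_i$ let $C_x=(F_x\cap U)\setminus N(X_i)$.

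Next we choose a $q$-set $Q_x\subseteq Z_x$ for every node $x$, one vertex at a time. If $x$ is the root of the supply for $B_i$, we use only neighbours of $X_i$. We require each chosen vertex to be adjacent to at least a $d/2$ proportion of $C_y$, for every neighbour $y$ of $x$ in $B$. We then replace each such $C_y$ by the set of its vertices adjacent to the chosen one.

Finally, we go through the nodes and choose an independent $r$-set $Y_x\subseteq C_x$ for each. We require every vertex of $Y_x$ to be adjacent to at most a $1/(2r)$ proportion of $C_y$, for every later node $y$ on the same side. We then delete the neighbours of $Y_x$ from each such $C_y$.

Throughout, every $C_x$ has size at least $2^{-L}(d/2)^{qL}dN/6\ge(L+1)\zeta N$. So by regularity each requirement rules out at most $L\zeta N$ vertices. This leaves enough room to choose $Q_x$. It also leaves at least $\zeta N\ge\delta n$ candidates for $Y_x$, so $Y_x$ exists by thinness.

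For $i=0,1$, add to $X_i$ the sets $Y_x$ with $x\in B_i$, and give it the demands $Q_y$ with $y\in B_{1-i}$. The unit remains independent. For every edge $xy$ of $B$, all edges between $Y_x$ and $Q_y$ are present. So the new vertices, together with any representatives of the new demands, form a connected set. If $X_i$ is an old unit, the representative at the root attaches this set to it. Independence also shows that each side of $B$ has at most $a$ nodes, and that a unit grows in at most $a$ steps altogether. Hence (P1) is preserved.

In an exchange frame all steps are tree steps. No unit is created, so (P3) is preserved.

\medskip\noindent\emph{Creation frames.} Here we give priority to the following \emph{absorbing step}. Suppose that a unit $X$ covers $F_x$ for some $x\in B_0$, and that some independent $r$-set $Y\subseteq F_x\cap U$ is not adjacent to $X$. Then add $Y$ to $X$, with a demand consisting of $q$ vertices of $Z_x$ which are adjacent to $X$ and to every vertex of $Y$. All but at most $(r+1)\zeta N+a$ vertices of $Z_x$ qualify.

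If no absorbing step is available, we create a unit. When $|B|\ge2$ we do so by a tree step. When $B$ is a single node $x$, the new unit is any independent $r$-set in $F_x\cap U$, and its demand consists of $q$ common neighbours of this set in $Z_x$.

In either case the new unit contains an independent $r$-set from $F_x\cap U$ for every $x\in B_0$. Every other unit on the list covers one of these sets $F_x$ and could not absorb the $r$-set, so it is adjacent to the new unit. Thus (P3) is preserved. The new unit itself covers $F_x$ for every $x\in B_0$, so the argument continues to apply in later steps.
\end{proof}

\subsection{Finding a frame}

\begin{proof}[Proof of Lemma \ref{lem:move}]
By Lemma \ref{lem:frame}, it is enough to find an exchange frame, or to find a creation frame of size $N$ after retiring at most $\eps N/3$ units. Put
\[
c=(\gamma\nu/2)^L,\qquad d=\min\left\{\frac c{2^{L+1}},\frac1{8r}\right\},\qquad \zeta=\zeta(d/2),\qquad T=2L^L+2,\qquad \beta=\frac{\zeta^3}{3T}.
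\]
Let $\zeta'$ be given by Lemma \ref{lem:sample} for $\zeta$ and $\lambda=\beta^a/T$. Let $\kappa$ satisfy Lemma \ref{lem:reg} for $c$, $\zeta'$ and all $k\le L$. Let $\xi>0$ be sufficiently small in terms of all these constants. We choose $\delta$ last. All frames below have size at least a constant times $n$, so they will satisfy the size condition in the definition of a frame.

Order $U$ by non-increasing number of adjacent units. An \emph{inversion} of a unit $X$ is an edge $uv$ inside $U$ such that $u$ precedes $v$, and $X$ is adjacent to $v$ but not to $u$. Call a unit \emph{tame} if it has fewer than $\xi n^2$ inversions.

\begin{claim}\label{cl:wild}
If at least $\xi n$ units are not tame, then there is an exchange frame.
\end{claim}
\begin{proof}
Let $m_{uv}$ be the number of units for which $uv$ is an inversion, so that $\sum m_{uv}\ge\xi^2n^3$. By the choice of the order, at least $m_{uv}$ units are adjacent to $u$ but not to $v$. Consider the quadruples $(u,v,X,X')$ such that $uv$ is an edge, $X$ is adjacent to $v$ but not $u$, and $X'$ is adjacent to $u$ but not $v$. By the Cauchy--Schwarz inequality there are at least $\sum m_{uv}^2\ge\xi^4n^4$ of them.

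Let $d'=\xi^4/32$. Apply Lemma \ref{lem:reg} to these quadruples, with regularity parameter $\zeta(d')$, to obtain sets $F_x,F_y,\mathcal I,\mathcal I'$. They form an exchange $d'$-frame whose tree is the edge $xy$. Here $\mathcal I$ supplies $\{x\}$ with root $y$, and $\mathcal I'$ supplies $\{y\}$ with root $x$.
\end{proof}

So we may assume that fewer than $\xi n$ units are not tame. Inside a set which is nearly a clique, the neighbourhood of a tame unit is nearly an initial segment, in the following sense.
\begin{itemize}
\item[$(*)$] Suppose that every vertex of $K\subseteq U$ has at most $b$ non-neighbours in $K$, and let $K'$ be an initial segment of $K$. If a tame unit has at least $2b$ neighbours in $K\setminus K'$, then it has at most $\xi n^2/b$ non-neighbours in $K'$.
\end{itemize}
This holds because each such non-neighbour is the earlier end of at least $b$ inversions. We only use $(*)$ with $b\ge\sqrt\xi\,n$, so the bound is at most $\sqrt\xi\,n$.

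For each part $P$ of the region, let $P^*$ consist of the first $\gamma|P|/2$ vertices of $P\cap U$. Every unit on the list has at least $\gamma|P|$ neighbours in $P\cap U$ for some $P$. Applying $(*)$ with $b=\gamma|P|/4$, we see that every tame unit is adjacent to all but at most $\sqrt\xi\,n$ vertices of some $P^*$.

\begin{claim}\label{cl:gamma}
There is a connected graph $\Gamma$ with at most $L$ nodes, and there are disjoint, pairwise $\zeta'$-regular sets $W_x\subseteq U$ of size at least $\kappa n$ for $x\in\Gamma$, with the following properties. Two nodes $x,y$ are adjacent exactly when $(W_x,W_y)$ has density at least $d$, and every set $P^*$ contains some $W_x$.
\end{claim}
\begin{proof}
Fix a spanning tree of the region, which has at most $1/\nu$ parts. Choose a vertex $v_P\in P^*$ for each part $P$. For each edge $PP'$ of the tree, choose an edge $uu'$ between $P\cap U$ and $P'\cap U$, a common neighbour of $u$ and $v_P$ in $P\cap U$, and a common neighbour of $u'$ and $v_{P'}$ in $P'\cap U$. Any two vertices of $P$ have at least $\eps|P|/2$ common neighbours in $P\cap U$.

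This gives at least $cn^k$ tuples of some length $k\le L$, all of which contain the edges of one fixed tree on the $k$ coordinates. Apply Lemma \ref{lem:reg}, using $P^*$ as the ground set for the coordinate $v_P$. The pairs corresponding to the edges of this tree have density at least $c/2^{k+1}\ge d$, so $\Gamma$ is connected.
\end{proof}

By Lemma \ref{lem:near}, choose $K_x\subseteq W_x$ with $|K_x|\ge\beta^a|W_x|$ in which every vertex has at most $\beta|K_x|$ non-neighbours. Following the order of $U$, split $K_x$ into equal consecutive \emph{blocks} $K_x^1,\dots,K_x^T$.

For $1\le j<T$, say that a tame unit \emph{hits $x$ at level $j$} if it has at least $2\beta|K_x|$ neighbours in $K_x^{j+1}\cup\dots\cup K_x^T$. By $(*)$, it then has at most $\sqrt\xi\,n$ non-neighbours in $K_x^1\cup\dots\cup K_x^j$. Given a vector of levels $\tau\in\{1,\dots,T-1\}^{V(\Gamma)}$, the \emph{$\tau$-pattern} of a tame unit is the set of nodes $x$ which it hits at level $\tau_x$. Every pattern is non-empty, since every tame unit is adjacent to almost all of some $K_x$.

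For each $\tau$, group the tame units into classes according to their $\tau$-patterns. Over all $\tau$ there are at most $\ell=(2T)^L$ classes. Let
\[
N_j=\left(\frac{\eps}{2^{L+3}}\right)^j\frac{\beta^a\kappa n}{T}.
\]
For some $0\le j\le\ell$, no class has size strictly between $N_{j+1}$ and $N_j$. Put $N=N_j$, and call a $\tau$-pattern \emph{popular} if its class has at least $N$ units. Since $\xi$ is small, we have $\xi n\le N_{j+1}$ and $\sqrt\xi\,n\le\beta N$.

We will build our frame by choosing one block of $K_x$ for each node $x$ used, and letting $F_x$ be a random $N$-subset of this block. By Lemma \ref{lem:sample} and the Chernoff bound, with positive probability all of the following hold.
\begin{enumerate}[label=(\roman*)]
\item All pairs $(F_x,F_y)$ are $\zeta$-regular. Their density is at least $d/2$ if $xy\in E(\Gamma)$, and at most $2d\le1/(4r)$ otherwise.
\item Every vertex of $F_x$ has at most $\zeta^3N$ non-neighbours in $F_x$.
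\item If a tame unit hits $x$ at level $i$, and the chosen block has index at most $i$, then the unit has at most $\zeta^3N$ non-neighbours in $F_x$.
\item If a tame unit does not hit $x$ at level $i$, and the chosen block has index greater than $i$, then the unit has at most $\zeta^3N$ neighbours in $F_x$.
\end{enumerate}
For each $\tau$, apply Lemma \ref{lem:parity} to $\Gamma$ and the family of popular $\tau$-patterns.

\medskip\noindent\emph{Case 1: outcome (b) holds for some $\tau$.} Retire the units which are not tame and those whose $\tau$-pattern is not popular. There are at most $(2^L+1)N_{j+1}\le\eps N/3$ of them. Take a spanning tree of the graph $B$ from (b). Use the first block for each node of $B_0$ and the last block for each node of $B_1$.

Every popular pattern meets $B_0$, so by (iii) every remaining unit covers $F_x$ for some $x\in B_0$. If $B_1\neq\emptyset$, then some popular pattern meets $B$ in a single node $z\in B_0$. By (iii) and (iv), any $N$ units with this pattern form a supply for $B_1$ with root $z$. Together with (i) and (ii), this gives a creation $(d/2)$-frame.

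\medskip\noindent\emph{Case 2: outcome (a) holds for every $\tau$.} The graph $\Gamma$ has at most $L^L$ paths of positive length. So one path $B$, with ends $x$ and $y$, occurs for at least an $L^{-L}$ proportion of the vectors $\tau$. For these vectors the pair $(\tau_x,\tau_y)$ takes at least $(T-1)^2/L^L>2(T-1)$ values, and two of these values have the same sum. Hence $B$ occurs for two vectors $\tau,\tau'$ with
\[
\tau_x>\tau'_x\qquad\text{and}\qquad\tau_y<\tau'_y.
\]
Let $\mathcal I$ be a set of $N$ units whose $\tau$-pattern meets $B$ exactly in $\{x\}$. Let $\mathcal I'$ be a set of $N$ units whose $\tau'$-pattern meets $B$ exactly in $\{y\}$. These sets are disjoint, since a unit which hits $x$ at level $\tau_x$ also hits it at level $\tau'_x$.

Use block $\tau_x$ at $x$, block $\tau'_y$ at $y$, and the last block at every other node of $B$. By (iii) and (iv), the density of $(\mathcal I,F_x)$ is at least $1-\zeta^3$, and the density of $(\mathcal I,F_z)$ is at most $\zeta^3$ for every other $z\in B$. The same holds for $\mathcal I'$ with $y$ in place of $x$. As $B$ has odd length, $x$ and $y$ lie on different sides. So $\mathcal I$ supplies the side of $y$ with root $x$, and $\mathcal I'$ supplies the side of $x$ with root $y$. Together with (i), this gives an exchange $(d/2)$-frame.
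\end{proof}

\section{Concluding remarks}

We have shown that for graphs without large cliques, $3/2$ is the optimal constant both in the Duchet--Meyniel theorem and, for dense graphs, in the linear form of Hadwiger's conjecture. We have not proved Steiner's conjecture in general, and two obstacles remain.

The first is the presence of cliques of size comparable to $n/\alpha(G)$. If we replace every vertex of a long odd cycle by a clique, then every connected dominating set has at least $2\alpha-1$ vertices. In this example the cliques themselves give the required minor, but we do not know how to balance the two effects in general. The second is the error term in Theorem \ref{thm:col}. It would be very interesting to replace $\eps n$ by $\eps h(G)$, under the assumption that $\omega(G)\le\delta h(G)$.

The case $r=3$ of Theorem \ref{thm:ind-r} gives a reason why the extremal examples have independence number two. Every graph with $h(G)<(3/4-\eps)n/\alpha(G)$ has an induced subgraph of independence number at most two on $\Omega_\eps(n/\alpha(G))$ vertices. We do not know whether the constant $r/(r+1)$ is best possible for any $r\ge3$. In particular, does the same conclusion hold with $1$ in place of $3/4$?

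\end{document}
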